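# Sparse sinks: a short proof of the Bowen–Li entropy formula for harmonic models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowen and Li proved that the topological and Haar-measure sofic entropies of a harmonic model over a residually finite group equal both the logarithm of a Fuglede–Kadison determinant and the growth rate of periodic components. We give a short elementary proof of the full statement. In each finite quotient we drop the harmonicity equation on a sparse net of vertices. The Laplacian then becomes uniformly invertible, and this one estimate gives both entropy bounds. Convergence of determinants follows from a count of rooted forests. We also give a short proof of the companion theorem on the wired spanning forest.

## 1. Introduction

Let $\Gamma$ be a countably infinite group. Let $\Sigma=(\Gamma_n)$ be a sequence of finite-index normal subgroups with $\bigcap_n\bigcup_{i\ge n}\Gamma_i=\{e\}$. Let $f\in\mathbb Z\Gamma$ be *well-balanced*: $\sum_s f_s=0$, $f_s=f_{s^{-1}}\le0$ for $s\ne e$, and the support of $f$ generates $\Gamma$. Put
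$$d=f_e,\qquad S=\operatorname{supp}f\setminus\{e\},\qquad \mathbb T=\mathbb R/\mathbb Z .$$

For a function $x$ on $\Gamma$ or on a quotient of $\Gamma$, with values in $\mathbb R$ or $\mathbb T$, let
$$\Delta x(v)=\sum_s f_s\,x(vs).$$
The *harmonic model* is the compact group $X_f=\{x\in\mathbb T^\Gamma:\Delta x=0\}$, with the left shift action and Haar measure $\lambda$.

Let $\sigma$ be the spectral measure of $\Delta$ on $\ell^2(\Gamma)$, that is, the probability measure on $[0,2d]$ with moments $\int z^k\,d\sigma(z)=(f^k)_e$. The logarithm of the Fuglede–Kadison determinant is
$$L=\log\det\nolimits_{\mathcal N\Gamma}f=\int\log z\,d\sigma(z).$$
We will see that $\sigma(\{0\})=0$, so it does not matter whether $0$ is included in the integral.

The main theorem of Bowen and Li is the following.

**Theorem A** ([BL, Theorem 1.1 in the source numbering of results; their first main result]). *Let $|\mathrm{Fix}_{\Gamma_n}(X_f)|$ be the number of connected components of the set of $\Gamma_n$-fixed points in $X_f$. Then*
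$$h_{\Sigma,\lambda}(X_f)=h_\Sigma(X_f)=L=\lim_{n\to\infty}\frac{\log|\mathrm{Fix}_{\Gamma_n}(X_f)|}{[\Gamma:\Gamma_n]}.$$

Their second theorem concerns the Cayley multigraph $G=(\Gamma,E)$, which has $|f_s|$ edges between $g$ and $gs$ for $s\in S$. We use the following notation.

- $\tau_n$ is the number of spanning trees of the corresponding graph $G_n$ on $\Gamma/\Gamma_n$.
- $p_k$ is the $k$-step return probability of simple random walk on $G$.
- $\nu$ is the law on $2^E$ of the wired spanning forest of $G$.
- $S_*$ is the set of the $d$ edges at $e$. A point $y\in S_*^\Gamma$ draws an arrow out of each vertex $g$, along the edge $g\cdot y(g)$. The closed invariant set $\mathcal F\subset S_*^\Gamma$ consists of the points with no directed cycle, cycles of length two included.

**Theorem B** ([BL], second main result).
$$h_{\Sigma,\nu}(2^E)=h_\Sigma(\mathcal F)=\log d-\sum_{k\ge1}\frac{p_k}{k}=L=\lim_{n\to\infty}\frac{\log\tau_n}{[\Gamma:\Gamma_n]}.$$

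### Previous proofs

The proof of Theorem A in [BL] has five parts.

1. Convergence of determinants is quoted from Lyons's theorem on the enumeration of spanning trees [L1].
2. Periodic points are shown to be dense, using a connectivity lemma for finite Cayley graphs.
3. Ergodicity is proved using homoclinic points and Varopoulos's theorem on transience of groups.
4. Groups that are virtually $\mathbb Z$ or $\mathbb Z^2$ are treated separately, by identifying sofic entropy with classical entropy.
5. The upper bound uses volume estimates on spectral subspaces and Lück's approximation theorem.

The strongest known result is due to Hayes [H1]. He proved the first two equalities of Theorem A for every sofic group and every square matrix over $\mathbb Z\Gamma$ that is injective on $\ell^2$. His proof perturbs the finite matrices to invertible ones, estimates the size of their approximate kernels, and applies a concentration argument. The later direct proof that the two entropies agree [H2] takes its model measures for $X_f$ from [H1].

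Hayes's results do not give the last equality of Theorem A. That equality is false for general injective $f$, by a recent example of Kammeyer [Ka]. Mészáros [M] extended Lyons's convergence theorem to determinantal measures and computed their sofic entropy by a different formula.

### What is new

The contribution is the proof, which rests on two devices.

- **Sparse sinks.** Let $H$ be the group of $\mathbb T$-valued functions on $G_n$ that are harmonic off a sparse net. A Poincaré inequality shows that every microstate is close to $H$. The same inequality shows that a random element of $H$ is nearly equidistributed for $\lambda$. This replaces parts 2–5, with no case distinction on $\Gamma$ and no volume estimates.
- **A forest inequality.** The bound $\det(\Delta_n+t)\le(1+\sqrt t)^{2[\Gamma:\Gamma_n]}\tau_n$ for the Laplacian $\Delta_n$ of $G_n$ takes a few lines to prove. It replaces part 1.

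Theorem A is proved in Sections 2–4. The outside inputs are the definition of sofic entropy, the matrix-tree theorem, Weierstrass approximation and duality for compact abelian groups. Theorem B is proved in Section 5, which also uses the transfer current theorem. We neither use nor reprove the results of [BL] on density of homoclinic and periodic points.

Several ideas are borrowed. Second moments of characters, and the use of $\ell^2$ bounds on integer vectors, follow Hayes [H1]. Haar-random elements of a group of microstates appear in [GS]. Averaging over translates of a separated set goes back to Berg [Be] and is used in [H2]. The count of periodic components is Solomyak's [So].

## 2. Counting forests

Write $V=\Gamma/\Gamma_n$ and $N=|V|$, and let $o\in V$ be the identity. Each finite subset of $\Gamma$ injects into $V$ for all large $n$, so $N\to\infty$. Discarding finitely many $n$, we assume that $S\cup\{e\}$ injects. Then $G_n$ is a connected $d$-regular multigraph without loops. Its Laplacian $\Delta_n$ is the matrix of $\Delta$ on $\mathbb R^V$.

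For nonempty $R\subset V$, let $\tau(R)$ be the determinant of $\Delta_n$ with the rows and columns in $R$ deleted. Apply the matrix-tree theorem to the graph with $R$ contracted to a point. It says that $\tau(R)$ counts the spanning forests *rooted at $R$*, meaning those with exactly one vertex of $R$ in each component. In particular $\tau(R)\ge1$ and $\tau(\{o\})=\tau_n$.

**Lemma 1.** *For every $t>0$,*
$$\det(\Delta_n+t)=\sum_{\emptyset\ne R\subset V}t^{|R|}\tau(R)\le(1+\sqrt t)^{2N}\tau_n .$$

*Proof.* The equality is the expansion in principal minors, using $\det\Delta_n=0$; it is known as the matrix-forest theorem [CS].

A spanning forest with $k$ components is obtained from some spanning tree by deleting $k-1$ edges. So for $|R|=k$ we have $\tau(R)\le\binom{N-1}{k-1}\tau_n\le\binom Nk\tau_n$. The sum is therefore at most
$$\tau_n\sum_k\binom Nk^2t^k\le\tau_n\Big(\sum_k\binom Nk t^{k/2}\Big)^2=(1+\sqrt t)^{2N}\tau_n.\qquad\square$$

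For fixed $k$ and large $n$ we have $N^{-1}\operatorname{Tr}\Delta_n^k=(f^k)_e$. By Weierstrass approximation, $N^{-1}\operatorname{Tr}\varphi(\Delta_n)\to\int\varphi\,d\sigma$ for every continuous $\varphi$ on $[0,2d]$. In particular, for $t>0$,
$$\frac1N\log\det(\Delta_n+t)\longrightarrow L_t:=\int\log(z+t)\,d\sigma(z).\tag{1}$$
By monotone convergence, $L_t\downarrow L$ as $t\downarrow0$.

Lemma 1 gives $t\tau_n\le\det(\Delta_n+t)\le e^{2N\sqrt t}\tau_n$. So every limit point of $N^{-1}\log\tau_n$ lies in $[L_t-2\sqrt t,\,L_t]$. Letting $t\downarrow0$, we obtain
$$\frac1N\log\tau_n\longrightarrow L.\tag{2}$$
It follows that $L\ge0$, and hence $\sigma(\{0\})=0$.

Now let
$$K=\{x\in\mathbb T^V:\Delta x=0,\ x(o)=0\}.$$
The equation $\Delta x(o)=0$ follows from the others, since $\sum_v\Delta x(v)=0$. A nonsingular integer matrix $M$ has exactly $|\det M|$ points in its kernel on the torus. Hence $|K|=\tau(\{o\})=\tau_n$.

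The group $\mathrm{Fix}_{\Gamma_n}(X_f)=\{x\in\mathbb T^V:\Delta x=0\}$ is the direct sum of $K$ and the circle of constants. So it has $\tau_n$ components, and (2) is the last equality of Theorem A.

We will also need that
$$\text{distinct points of }K\text{ differ by at least }1/(2d)\text{ in some coordinate.}\tag{3}$$
Indeed, suppose $x\in K$ has a real lift $\tilde x$ with $\max|\tilde x|<1/(2d)$. Then $\Delta\tilde x$ is integer-valued and less than $1$ in absolute value, so it vanishes. Thus $\tilde x$ is constant, and $x=0$.

## 3. The definition of sofic entropy

Let $(Z,\rho)$ be the circle $\mathbb T$ with its usual metric, or a finite set with the $0$–$1$ metric. On $Z^V$, let $\rho_2$ be the root mean square of the coordinate distances, and let $\rho_\infty$ be their maximum.

Let $Y\subset Z^\Gamma$ be closed and invariant, let $W\subset\Gamma$ be finite, and let $\delta>0$. Call $x\in Z^V$ a *$(W,\delta)$-microstate* for $Y$ if there are points $y_v\in Y$, for $v\in V$, such that $y_v(e)=x(v)$ and
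$$\frac1N\sum_{v\in V}\rho\big(x(vs),y_v(s)\big)^2\le\delta^2\qquad\text{for all }s\in W.$$
Write $\operatorname{sep}_\varepsilon$ for the largest size of a subset with pairwise distances greater than $\varepsilon$. Then
$$h_\Sigma(Y)=\sup_{\varepsilon>0}\ \inf_{W,\delta}\ \limsup_{n\to\infty}\frac1N\log\operatorname{sep}_\varepsilon\{(W,\delta)\text{-microstates}\}.$$

For an invariant probability measure $\mu$ on $Y$, the entropy $h_{\Sigma,\mu}$ is defined in the same way, with one change. The empirical distribution of the points $y_v$ must lie in a weak* neighbourhood $\mathcal O$ of $\mu$, and the infimum also runs over $\mathcal O$. Clearly $h_{\Sigma,\mu}\le h_\Sigma(Y)$.

This is the Kerr–Li definition used in [BL], for the pseudometric $\rho(y(e),y'(e))$ and the maps $\phi(v)=y_{v^{-1}}$. We use two foundational facts about it, as does [BL].

- Separation in $\rho_2$ and separation in $\rho_\infty$ give the same entropies [KL2, Propositions 2.4 and 3.4].
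- The number $h_{\Sigma,\mu}$ depends only on the measure-preserving action ([KL1]; [KL2, Proposition 3.4]). So it may be computed in $Z^\Gamma$, or in any closed invariant set of full measure.

For $x\in Z^V$, let $P_x$ be the empirical distribution of the $N$ points $x(v\,\cdot)\in Z^\Gamma$, $v\in V$. When $Y=Z^\Gamma$ we may take $y_v=x(v\,\cdot)$, so every $x$ with $P_x\in\mathcal O$ is counted. Together with (2), this gives the following criterion.

**(LB)** *Let $\mu$ be an invariant probability measure on $Z^\Gamma$, and let $\varepsilon>0$. Suppose that for each neighbourhood $\mathcal O$ of $\mu$ there is $c>0$ such that, in the metric $\rho_\infty$,*
$$\operatorname{sep}_\varepsilon\{x\in Z^V:P_x\in\mathcal O\}\ge c\,\tau_n\quad\text{for infinitely many }n.$$
*Then $h_{\Sigma,\mu}\ge L$.*

## 4. Sinks and the proof of Theorem A

It remains to prove $h_\Sigma(X_f)\le L\le h_{\Sigma,\lambda}(X_f)$. We write $\|\cdot\|$ for the unnormalized Euclidean norm.

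**Lemma 2.** *Let $r\ge1$ be an integer and let $C_r=2r(d+1)^{2r}$. If $N\ge r$, there is a nonempty set $R\subset V$ with $|R|\le N/r$ such that*
$$\|u\|\le C_r\,\big\|(\Delta u)|_{V\setminus R}\big\|\qquad\text{for every }u\in\mathbb R^V\text{ that vanishes on }R.\tag{4}$$

*Proof.* Let $R$ be a maximal set of vertices at pairwise distances greater than $2r$. The balls of radius $r$ about its points are disjoint, and each has at least $r$ vertices. So $|R|\le N/r$.

By maximality, each vertex $v$ is joined to $R$ by a path of length at most $2r$. By Cauchy–Schwarz, $u(v)^2\le2r\sum(u(a)-u(b))^2$, summed over the edges $ab$ of this path. A ball of radius $2r$ has at most $(d+1)^{2r}$ vertices, so each edge lies on at most that many of the paths. Summing over $v$,
$$\|u\|^2\le C_r\sum_{\text{edges }ab}(u(a)-u(b))^2=C_r\langle u,\Delta u\rangle\le C_r\|u\|\,\big\|(\Delta u)|_{V\setminus R}\big\|.\qquad\square$$

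Given $r$ and $n$, fix such a set $R$ of *sinks*, and define the compact group
$$H=\{x\in\mathbb T^V:\Delta x=0\text{ on }V\setminus R\}.$$
It contains $K$.

### The upper bound

Fix integers $q,r\ge1$ and $t\in(0,1)$. Let $H_q=\{x\in H:qx=0\text{ on }R\}$. There are $q^{|R|}$ choices of values on $R$, and each has $\tau(R)$ extensions to $H$. By the expansion in Lemma 1,
$$|H_q|=q^{|R|}\tau(R)\le(q/t)^{N/r}\det(\Delta_n+t).\tag{5}$$

Put $\delta=1/(qdC_r)$. We claim that every $(S,\delta)$-microstate $x$ for $X_f$ is within $\rho_2$-distance $2/q$ of $H_q$.

Since $\Delta y_v(e)=0$ and $y_v(e)=x(v)$, we have
$$\Delta x(v)=\sum_{s\in S}f_s\big(x(vs)-y_v(s)\big).$$
So $\Delta x$ has a real lift $b$ with $\|b\|\le d\delta\sqrt N$. Choose $a\in[0,1/q)^R$ with $q(x-a)=0$ in $\mathbb T$ on $R$. Since $\tau(R)\neq0$, there are $u,w\in\mathbb R^V$ with
$$u=0\ \text{ and }\ w=a\quad\text{on }R,\qquad\qquad \Delta u=b\ \text{ and }\ \Delta w=0\quad\text{on }V\setminus R.$$
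Then $x-u-w$, taken modulo $1$, lies in $H_q$. By (4), $\|u\|\le\sqrt N/q$. By the maximum principle, $0\le w\le1/q$. This proves the claim.

It follows that a set of $(S,\delta)$-microstates with pairwise $\rho_2$-distances greater than $4/q$ has at most $|H_q|$ elements. By (5) and (1), the entropy at scale $\varepsilon=4/q$ is at most
$$\frac1r\log\frac qt+L_t .$$
Let $r\to\infty$ and then $t\to0$. As $q$ was arbitrary, $h_\Sigma(X_f)\le L$.

### The lower bound

Regard $\mathbb Z\Gamma$ as the group of finitely supported integer-valued functions on $\Gamma$. The characters of $\mathbb T^\Gamma$ are $\chi_g(y)=\exp(2\pi i\langle g,y\rangle)$ for $g\in\mathbb Z\Gamma$, where $\langle g,y\rangle=\sum_sg(s)y(s)$. Likewise, $\mathbb Z^V$ is the dual of $\mathbb T^V$.

Because $\Delta$ is symmetric, $X_f$ is the annihilator of $\Delta(\mathbb Z\Gamma)$, and $H$ is the annihilator of
$$\{\Delta u:\ u\in\mathbb Z^V,\ u|_R=0\}.$$
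By duality, these two subgroups consist of exactly the characters that are trivial on $X_f$ and on $H$, respectively. Every other character has Haar integral zero. In particular, $\lambda(\chi_g)$ is $1$ if $g\in\Delta(\mathbb Z\Gamma)$ and is $0$ otherwise.

For $v\in V$, put $vg=\sum_sg(s)1_{vs}\in\mathbb Z^V$. Then $\Delta(vg)=v(\Delta g)$, and
$$P_x(\chi_g)=\frac1N\sum_{v\in V}\exp\big(2\pi i\langle vg,x\rangle\big).\tag{6}$$

**Lemma 3.** *Fix $r$ and $g\in\mathbb Z\Gamma$.*

*(a) If $g=\Delta a$ with $a\in\mathbb Z\Gamma$, then $|P_x(\chi_g)-1|\le2|\operatorname{supp}a|/r$ for every $x\in H$.*

*(b) If $g\notin\Delta(\mathbb Z\Gamma)$ and $x$ is Haar-random in $H$, then $\mathbb E|P_x(\chi_g)|^2\to0$ as $n\to\infty$.*

*Proof.* (a) We have $\langle vg,x\rangle=\langle va,\Delta x\rangle$, which vanishes unless $v\cdot\operatorname{supp}a$ meets $R$. That happens for at most $|R|\,|\operatorname{supp}a|$ vertices $v$.

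(b) By (6), $\mathbb E|P_x(\chi_g)|^2$ is the proportion of pairs $(v,w)\in V^2$ such that
$$vg-wg=\Delta u\quad\text{for some }u\in\mathbb Z^V\text{ with }u|_R=0.$$
It suffices to show that the distance between $v$ and $w$ in such pairs is bounded independently of $n$, since the proportion is then $O(1/N)$.

Suppose not. Along a subsequence, take solutions $(v_n,w_n,u_n)$ with $\operatorname{dist}(v_n,w_n)\to\infty$. By (4),
$$\|u_n\|\le M:=2C_r\sum_s|g(s)|.$$
Pass to a further subsequence along which the functions $s\mapsto u_n(v_ns)$ converge pointwise to some $a:\Gamma\to\mathbb Z$. Finite subsets of $\Gamma$ eventually inject into $V$, so $\sum_sa(s)^2\le M^2$. Being integer-valued, $a$ has finite support.

For fixed $s\in\Gamma$ and large $n$,
$$\Delta a(s)=\Delta u_n(v_ns)=(v_ng)(v_ns)-(w_ng)(v_ns)=g(s),$$
because $w_n$ is far from $v_n$. Thus $g=\Delta a\in\Delta(\mathbb Z\Gamma)$, a contradiction. $\square$

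Let $\mathcal O$ be a neighbourhood of $\lambda$ in the space of probability measures on $\mathbb T^\Gamma$. Characters span a dense subspace of $C(\mathbb T^\Gamma)$. So there are $\eta>0$ and finitely many $g\in\mathbb Z\Gamma$ such that the inequalities $|P(\chi_g)-\lambda(\chi_g)|<\eta$ together imply $P\in\mathcal O$.

Choose $r$ so large that Lemma 3(a) gives these inequalities for those $g$ that lie in $\Delta(\mathbb Z\Gamma)$. For the other $g$, use Lemma 3(b) and Markov's inequality. We find that for all large $n$, a Haar-random $x\in H$ satisfies $P_x\in\mathcal O$ with probability at least $1/2$.

For each $k\in K$, the point $x+k$ is also Haar-random in $H$. So the expected number of $k\in K$ with $P_{x+k}\in\mathcal O$ is at least $\tau_n/2$, and some coset $x+K$ contains that many such points. By (3), their pairwise $\rho_\infty$-distances are at least $1/(2d)$. Now (LB) gives $h_{\Sigma,\lambda}(X_f)\ge L$.

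This completes the proof of Theorem A. $\blacksquare$

## 5. Proof of Theorem B

The last equality is (2). For the third we use the standard expansion of the logarithm, as in [L2] and [BL]. Since $p_k=\int(1-z/d)^k\,d\sigma(z)$,
$$L_t=\log(d+t)-\sum_{k\ge1}\Big(\frac d{d+t}\Big)^k\frac{p_k}k .$$
As $p_k\ge0$, monotone convergence gives $L=\log d-\sum_kp_k/k$.

Four entropy inequalities remain. The quotient map $G\to G_n$ is a covering, so the edges at each vertex of $G_n$ are labelled by $S_*$.

Both upper bounds compare microstates with forests, as in [BL], and use the same parameters. Fix an integer $m\ge1$ and $t\in(0,1)$. Let $W$ be the ball of radius $m$ about $e$, choose $\delta>0$ with $|W|\delta^2\le1/m$, and take $n$ so large that $W$ injects into $V$. For a $(W,\delta)$-microstate $x$ over a finite alphabet, call $v$ *good* if $x(v\,\cdot)$ agrees with $y_v$ on $W$. All but at most $N/m$ vertices are good.

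### Step 1: $h_\Sigma(\mathcal F)\le L$

A microstate $x\in S_*^V$ has one arrow out of each vertex, so its directed cycles are disjoint. No cycle of length at most $m$ passes through a good vertex $v$, since it would lift to a cycle of $y_v$. Hence $x$ has at most $2N/m$ cycles.

Erase one arrow from each cycle, and let $R$ be the set of tails of the erased arrows. What remains is a forest rooted at $R$, oriented towards $R$. So the number of microstates is at most
$$\sum_{1\le|R|\le2N/m}d^{|R|}\tau(R)\le(d/t)^{2N/m}\det(\Delta_n+t).$$
Apply (1), and let $m\to\infty$ and then $t\to0$.

### Step 2: $h_\Sigma(\mathcal F)\ge L$

Orient each spanning tree of $G_n$ towards $o$, and add a fixed arrow out of $o$. This gives $\tau_n$ distinct points of $S_*^V$, each with exactly one directed cycle. Let $x$ be uniform among them.

The space of invariant probability measures on $S_*^\Gamma$ is compact and contains every $P_x$. So it contains a measure $\mu$ such that $\limsup_n\Pr(P_x\in\mathcal O)>0$ for every neighbourhood $\mathcal O$ of $\mu$. By (LB), $h_{\Sigma,\mu}\ge L$.

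Fix a directed cycle of $G$, of length $\ell$. The configurations containing it form a clopen set. For large $n$, this set has $P_x$-measure at most $\ell/N$, because $x$ has only one cycle. So it is $\mu$-null. Therefore $\mu(\mathcal F)=1$, and $h_\Sigma(\mathcal F)\ge h_{\Sigma,\mu}\ge L$.

### Step 3: $h_{\Sigma,\nu}\ge L$

Encode a subgraph by recording at each vertex which incident edges are present. Then $2^E$ is a closed invariant subset of $Z^\Gamma$, where $Z=2^{S_*}$, and subgraphs of $G_n$ are points of $Z^V$.

Let $T$ be a uniform spanning tree of $G_n$. By (LB), it suffices to show that $P_T\to\nu$ in probability. Convergence of the mean is known [AL, Proposition 7.1]; we include a proof.

Let $\nabla$ be the gradient on $G$, from $\ell^2$ functions on vertices to antisymmetric $\ell^2$ functions on oriented edges, with norms chosen so that $\nabla^*\nabla=\Delta$. Let $\Pi$ be the orthogonal projection onto the closure of its range. Define $\Pi_n$ on $G_n$ in the same way. The transfer current theorem ([BP]; [BLPS, Theorem 7.8]) states that for finite edge sets $F$,
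$$\Pr(F\subset T)=\det\Pi_n[F],\qquad \nu\{\omega:F\subset\omega\}=\det\Pi[F].$$
Here $[F]$ denotes the principal submatrix, for any orientation of the edges.

Fix a finite $F\subset E$, and identify it with its image in $G_n$ for large $n$. Consider
$$P_T\{\omega:F\subset\omega\}=\frac1N\sum_{v\in V}1_{\{vF\subset T\}}.\tag{7}$$

*Variance.* Fischer's inequality for positive semidefinite matrices says that $\det\Pi_n[A\cup B]\le\det\Pi_n[A]\det\Pi_n[B]$ for disjoint $A,B$. So two terms of (7) have nonpositive covariance unless $vF$ meets $wF$. For each $v$, this happens for at most $2|F|^2$ values of $w$. Hence (7) has variance at most $2|F|^2/N$.

*Mean.* The mean of (7) is $\det\Pi_n[F]$. Put
$$\Pi^{(k)}=I-\big(I-\tfrac1{2d}\nabla\nabla^*\big)^k,$$
and define $\Pi_n^{(k)}$ on $G_n$ in the same way. Then $\Pi^{(k)}\to\Pi$ strongly as $k\to\infty$. For fixed $k$ and large $n$, we have $\Pi_n^{(k)}[F]=\Pi^{(k)}[F]$.

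The matrix $\Pi_n-\Pi_n^{(k)}$ is positive semidefinite. Its trace is at most $\operatorname{Tr}(I-\frac1{2d}\Delta_n)^k$, since $\nabla\nabla^*$ and $\nabla^*\nabla$ have the same nonzero eigenvalues. Its diagonal is constant on $V$-orbits of edges, and each orbit has at least $N/2$ edges. So all its entries are bounded in absolute value by
$$\frac2N\operatorname{Tr}\big(I-\tfrac1{2d}\Delta_n\big)^k\ \xrightarrow[n\to\infty]{}\ 2\int\big(1-\tfrac z{2d}\big)^k\,d\sigma(z)\ \xrightarrow[k\to\infty]{}\ 2\sigma(\{0\})=0.$$
Hence $\Pi_n[F]\to\Pi[F]$.

Thus (7) converges in probability to $\nu\{\omega:F\subset\omega\}$. The indicators of these events span a dense subspace of $C(2^E)$, so $P_T\to\nu$ in probability.

### Step 4: $h_{\Sigma,\nu}\le L$

Since $T$ has $N-1$ edges, Step 3 shows that the mean degree of $e$ under $\nu$ is $2$. Also, $\nu$ is carried by the closed invariant set $Y$ of subgraphs with no finite component. Indeed, $\nu$ is a weak limit of spanning trees of finite graphs with wired boundary, and such a tree has an edge leaving every nonempty set of interior vertices.

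Compute $h_{\Sigma,\nu}$ in $Y$. Let $\mathcal O$ be the set of measures under which $e$ has mean degree less than $2+1/m$. View a corresponding microstate $x$ as a subset of $V\times S_*$, so that $|x|\le(2+1/m)N$.

Let $\omega$ consist of the edges of $G_n$ that $x$ selects at both ends. If $v$ is good, a self-avoiding path of length $m$ from $e$ in $y_v$ projects to such a path from $v$ in $\omega$. So $\omega$ has at most $2N/m$ components.

Extend a maximal forest of $\omega$ to a spanning tree $T'$ of $G_n$. As subsets of $V\times S_*$, we have $|T'|\le2N$ and $|x\cap T'|\ge2(N-2N/m)$. Therefore $|x\,\triangle\,T'|\le9N/m$, and the number of microstates is at most
$$\tau_n\sum_{j\le9N/m}\binom{dN}{j}\le\tau_n\,t^{-9N/m}(1+t)^{dN}.$$
Apply (2), and let $m\to\infty$ and then $t\to0$. This completes the proof of Theorem B. $\blacksquare$
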